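# A short proof of Arapura's bound on Frobenius amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapura bounded the Frobenius amplitude of a tensor product of arithmetically nef vector bundles in terms of their ranks and amplitudes. We prove his theorem from three short lemmas, without regularity theory, representation theory, or the vanishing theorems of Fujita and Kempf. The proof also replaces the sum of the amplitudes by their minimum, and the resulting bound is sharp.

## 1. The theorem

For a coherent sheaf $M$ on a projective scheme over a field, put
$$h(M)=\min\{a\ge 0 : H^i(M)=0\text{ for all } i>a\}.$$
We write $F$ for the absolute Frobenius and $\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$. The following definitions are those of [A2].

* The *amplitude* $\alpha(E)$ of a vector bundle $E$ is the least $a$ such that, for every vector bundle $M$, one has $h(\operatorname{Sym}^tE\otimes M)\le a$ for $t\gg0$.
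* In positive characteristic, the *Frobenius amplitude* $\phi(E)$ is the least $a$ such that, for every vector bundle $M$, one has $h(F^{e*}E\otimes M)\le a$ for $e\gg0$.
* Over a field $k$ of characteristic zero, consider models (thickenings) of the variety and the bundle over $S=\operatorname{Spec}R$, where $R\subset k$ is a finitely generated subring. Then $\phi(E)\le a$ means that this inequality holds on every closed fibre of some model. The bundle $E$ is *arithmetically nef* if $\mathcal O_{\mathbb P(E)}(1)$ is nef on every closed fibre of some model.

**Theorem.** *Let $X$ be a smooth projective variety over a field of characteristic zero. Let $E_1,\dots,E_m$ be arithmetically nef vector bundles on $X$ of ranks $r_1,\dots,r_m\geq 1$. Then*
$$\phi(E_1\otimes\cdots\otimes E_m)\ \le\ \sum_{i=1}^m (r_i-1)+\min_i\alpha(E_i).$$

Since amplitudes are nonnegative, this contains the main theorem of [A2] (Theorem 5.7 there). That theorem has the same hypotheses and the bound $\sum_i(r_i+\alpha(E_i))-m$.

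### Previous proofs

Arapura first proved $\phi(E)<\operatorname{rank}E$ for ample $E$ [A1, Theorem 6.1]. His proof of the general theorem uses:

1. the Beilinson–Orlov resolution of the diagonal, and a theory of partial Castelnuovo–Mumford regularity built on it [A2, §1 and Theorem 5.4];
2. Keeler's uniform version of Fujita's vanishing theorem in families [K1, Theorem 1.5];
3. the Carter–Lusztig resolution by Schur functors [CL], together with Kempf vanishing on flag bundles;
4. the subadditivity of $\phi$ under tensor products [A1, Theorem 4.1].

Keeler [K2] and Totaro [T] developed the regularity theory further. Litt [L, Theorem 3.0.1] gave a short proof for a single ample bundle, replacing item 3 by the Cartier isomorphism. Inserting his argument into the proof of the general theorem leaves items 1, 2 and 4 in place. I know of no other proof of the general theorem.

### What is new

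The proof below quotes none of items 1–4. There are two simplifications.

First, a simple comparison relation between vector bundles replaces partial regularity. It is compatible with tensor products by definition, so no subadditivity theorem is needed. This also yields the minimum in the bound.

Second, the main difficulty is to control nef line bundles uniformly in the characteristic, which is the role of item 2. We do this in a few lines with the bar complex of the Frobenius trace (Lemma 2).

Several ideas are borrowed. Lemma 1 combines the Künneth argument of [A1, Theorem 4.1] with a twist used in [A2, Theorem 5.4]. The use of the Frobenius trace to control nef bundles goes back to Fujita [F]. The sequence in Lemma 3 is a form of the Carter–Lusztig resolution, which, as Litt notes, lies inside a de Rham complex. All three lemmas are proved in full.

## 2. Conventions

We use Serre's theorems on ample bundles, the cohomology of projective space, the Künneth and projection formulas, semicontinuity, and the fact that a nef line bundle tensored with an ample one is ample.

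We also use two standard facts about a smooth scheme of dimension $n$ over a perfect field of characteristic $p$ (see [BK, §§1.1, 1.3]). The morphism $F$ is finite and flat. The trace $F_*\omega\to\omega$ is an $\mathcal O$-linear surjection: in local coordinates it sends $(y_1\cdots y_n)^{p-1}\,dy_1\wedge\cdots\wedge dy_n$ to $dy_1\wedge\cdots\wedge dy_n$. Iterating gives surjections $F^e_*\omega\to\omega$.

Let $Y$ be projective over a field. Splitting exact sequences of coherent sheaves into short ones gives two rules.

**(a)** If $C_\ell\to\cdots\to C_0\to M\to0$ is exact and $\ell\ge\dim Y$, then $h(M)\le\max_j h(C_j)$.

**(b)** If $0\to M\to C^0\to\cdots\to C^d\to0$ is exact, then $h(M)\le d+\max_j h(C^j)$.

**Definition.** For vector bundles $V,W$ on $Y$, write $V\preceq_d W$ if
$$h(U\otimes V)\le h(U\otimes W)+d\qquad\text{for every vector bundle } U \text{ on } Y.$$
Write $\preceq$ for $\preceq_0$.

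These relations can be composed and tensored, and the subscripts add. Indeed, if $V\preceq_dW$ and $V'\preceq_{d'}W'$, then
$$h(U\otimes V\otimes V')\le h(U\otimes W\otimes V')+d\le h(U\otimes W\otimes W')+d+d'.$$

From now on $S=\operatorname{Spec}R$ is as in §1. The letter $s$ denotes a closed point of $S$, and $p$ is the characteristic of its finite residue field. A bundle on an $S$-scheme and its restrictions to fibres are denoted by the same letter.

## 3. Three lemmas

In Lemmas 1 and 2, $Y\to S$ is smooth and projective of relative dimension $n$, $A$ is an ample line bundle on $Y$, and $G$ is a vector bundle on $Y$. A *test bundle* is a finite direct sum of line bundles $A^{-u}$ with $u\ge0$. In both lemmas, one test bundle works on all closed fibres.

**Lemma 1.** *There is a test bundle $T$ such that, for every $s$, every nef line bundle $N$ on $Y_s$ and every vector bundle $M$ on $Y_s$,*
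$$G\otimes N\otimes F^e_*M\ \preceq\ T\qquad\text{for all } e\ge e_0(s,N,M).$$

*Proof.* Let $\Delta:Y\to Y\times_SY$ be the diagonal. Since $A\boxtimes A$ is ample, there is an exact sequence
$$C_{2n}\to\cdots\to C_0\to\Delta_*G\to0$$
in which each $C_j$ is a finite sum of copies of one negative power of $A\boxtimes A$. Tensor it with $A^{-b}\boxtimes A^{b}$ for a large $b$. This does not change $\Delta_*G$, so we may assume instead that $C_j$ is a sum of copies of
$$A^{-u_j}\boxtimes A^{v_j},\qquad u_j,v_j>0.$$
Put $T=\bigoplus_jA^{-u_j}$. All terms of the sequence are flat over $S$, so it remains exact on $Y_s\times Y_s$.

Let $W$ be the vector bundle $N\otimes F^e_*M$. By the projection formula,
$$H^i(W\otimes A^{v_j})\cong H^i\big(M\otimes(N\otimes A^{v_j})^{p^e}\big).$$
Each $N\otimes A^{v_j}$ is ample. So for $e\gg0$ these groups vanish for all $i>0$ and all $j$.

For such $e$ and any vector bundle $U$ on $Y_s$, tensor the sequence with $U\boxtimes W$. This resolves $\Delta_*(U\otimes G\otimes W)$ by sums of the bundles $(U\otimes A^{-u_j})\boxtimes(W\otimes A^{v_j})$. Rule (a) and the Künneth formula give
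$$h(U\otimes G\otimes W)\le\max_jh(U\otimes A^{-u_j})=h(U\otimes T).\qquad\square$$

The next lemma removes the Frobenius factor.

**Lemma 2.** *There is a test bundle $T$ such that $G\otimes N\preceq T$ for every $s$ and every nef line bundle $N$ on $Y_s$.*

*Proof.* Let $\omega=\omega_{Y/S}$. Apply Lemma 1 with $G\otimes\omega^{-1}$ and with $\omega^{-1}$ in place of $G$, obtaining test bundles $T_1$ and $T_2$. Put
$$T=\bigoplus_{j=0}^nT_1\otimes T_2^{\otimes j}.$$
Given $s$ and $N$, let $Q=\omega^{-1}\otimes F^e_*\omega$ on $Y_s$, with $e$ so large that $G\otimes N\otimes Q\preceq T_1$ and $Q\preceq T_2$. Tensoring these relations gives
$$G\otimes N\otimes Q^{\otimes(j+1)}\preceq T\qquad(0\le j\le n).\tag{1}$$

The trace gives a surjection $\varepsilon:Q\to\mathcal O$. Form the bar complex
$$\cdots\to Q^{\otimes3}\to Q^{\otimes2}\to Q\to\mathcal O\to0,$$
$$\partial(q_0\otimes\cdots\otimes q_j)=\sum_i(-1)^i\varepsilon(q_i)\,q_0\otimes\cdots\otimes\widehat{q_i}\otimes\cdots\otimes q_j.$$
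It is exact: locally there is a section $q$ with $\varepsilon(q)=1$, and then $\partial(q\otimes z)=z-q\otimes\partial z$. Tensor this complex with $U\otimes G\otimes N$. Rule (a) and (1) give $h(U\otimes G\otimes N)\le h(U\otimes T)$. $\square$

**Lemma 3.** *Let $E$ be a vector bundle of rank $r$ on an $\mathbb F_p$-scheme $Z$. Let $\pi:P=\mathbb P(E)\to Z$ be the projection, and put $L=\mathcal O_P(1)$ and $K^j=\pi_*(\Omega^j_{P/Z}\otimes L^p)$. There is an exact sequence of vector bundles*
$$0\to F^*E\to K^0\to K^1\to\cdots\to K^{r-1}\to0.$$

*Proof.* The transition functions of $L^p$ are $p$-th powers, so the relative exterior derivative makes $K^\bullet$ an $\mathcal O_Z$-linear complex. The map $F^*E\to K^0=\operatorname{Sym}^pE$ is $1\otimes x\mapsto x^p$. Locally on $Z$ the sequence comes by base change from $\mathbb F_p$. So we may assume that $E$ is an $\mathbb F_p$-vector space with basis $x_1,\dots,x_r$.

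Give $x_i$ and $dx_i$ degree one. By the Euler sequence, $K^j$ is the space of polynomial $j$-forms of degree $p$ killed by contraction with $\sum x_i\,\partial/\partial x_i$. The differential is the usual one.

The complex splits according to the multidegree $a=(a_1,\dots,a_r)$, where $a_i\geq0$ and $\sum a_i=p$. The summand of multidegree $a$ is $x^a\cdot\bigwedge^\bullet D_a$, where
$$D_a=\Big\{\sum_{i:\,a_i>0}b_i\frac{dx_i}{x_i}\ :\ b_i\in\mathbb F_p,\ \sum b_i=0\Big\}.$$
On this summand the differential is the wedge product with $\theta=\sum a_i\,dx_i/x_i\in D_a$.

If every $a_i<p$, then $\theta\ne0$, so the summand is exact. If some $a_i=p$, then $D_a=0$ and the summand is the line spanned by $x_i^p$ in $K^0$. Finally, $F^*E$ maps isomorphically onto the sum of these $r$ lines. $\square$

## 4. Proof of the theorem

Number the bundles so that $\alpha(E_1)$ is minimal. Any two models have a common refinement, and refinement preserves nefness on closed fibres. So we may choose a smooth projective model $\mathcal X\to S$ on which every $E_i$ is locally free and nef on all closed fibres. Choose an ample line bundle $\mathcal O_{\mathcal X}(1)$ such that, for each $i$, the tensor product of its pullback with $\mathcal O_{\mathbb P(E_i)}(1)$ is ample.

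**Step 1. Compare $F^*E_i$ with a bundle that does not depend on $p$.**

Fix $i$, let $\pi:P=\mathbb P(E_i)\to\mathcal X$, and let $L=\mathcal O_P(1)$. Apply Lemma 2 with
$$Y=P,\qquad A=L\otimes\pi^*\mathcal O_{\mathcal X}(1),\qquad G=\bigoplus_{j=0}^{r_i-1}\Omega^j_{P/\mathcal X}.$$
We obtain an integer $c\geq 0$ such that $G\otimes N\preceq\bigoplus_{u=0}^cA^{-u}$ for every $s$ and every nef line bundle $N$ on $P_s$. Increasing $c$, we may use the same $c$ for all $i$.

Suppose that $c\le t\le p$. Take $N=L^{p-t}$, which is nef, and tensor with $L^t$. This gives
$$G\otimes L^p\ \preceq\ \bigoplus_{u=0}^cL^{t-u}\otimes\pi^*\mathcal O_{\mathcal X}(-u)\qquad\text{on }P_s.\tag{2}$$
Neither side has higher direct images under $\pi$. On the right, this is because $t-u\ge0$. On the left, the Koszul complex gives $\Omega^j_{\mathbb P^{r_i-1}}(p)$ a finite left resolution by sums of bundles $\mathcal O(\ell)$ with $\ell>-r_i$, and these have no higher cohomology.

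For $t\geq c$, define a vector bundle on $\mathcal X$ by
$$B_i(t)=\bigoplus_{u=0}^c\operatorname{Sym}^{t-u}E_i\otimes\mathcal O_{\mathcal X}(-u).$$
Testing (2) against bundles of the form $\pi^*U$ gives $\bigoplus_jK^j\preceq B_i(t)$ on $\mathcal X_s$, with $K^j$ as in Lemma 3. That lemma and rule (b) now give
$$F^*E_i\ \preceq_{r_i-1}\ B_i(t)\qquad\text{on }\mathcal X_s,\text{ whenever } c\le t\le p.\tag{3}$$

**Step 2. Choose $t$ in characteristic zero.**

Let $T$ be the test bundle given by Lemma 1 for $Y=\mathcal X$, $A=\mathcal O_{\mathcal X}(1)$ and $G=\mathcal O_{\mathcal X}$. Put
$$W=B_2(c)\otimes\cdots\otimes B_m(c)\otimes T.$$
This bundle depends on neither $s$ nor $t$. By the definition of $\alpha(E_1)$, we can fix $t\ge c$ such that
$$h\big(B_1(t)\otimes W\big)\le\alpha(E_1)\tag{4}$$
on $X$. This is a statement about a single vector bundle. By flat base change and semicontinuity, it holds on every closed fibre after we shrink $S$. We also invert $t!$, so that $p>t$ for every $s$. Shrinking only discards closed fibres, so the earlier comparisons remain valid.

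**Step 3. Tensor the comparisons.**

Put $V=E_1\otimes\cdots\otimes E_m$ and $\rho=\sum(r_i-1)$. Fix $s$ and a vector bundle $M$ on $\mathcal X_s$. By Lemma 1, $F^e_*M\preceq T$ for $e\gg0$. Tensor this with the relations (3), using the parameter $t$ for $i=1$ and the parameter $c$ for $i\ge2$:
$$F^*V\otimes F^e_*M\ \preceq_\rho\ B_1(t)\otimes W.$$
The projection formula and (4) give, for $e\gg0$,
$$h\big(F^{(e+1)*}V\otimes M\big)=h\big(F^*V\otimes F^e_*M\big)\le\rho+\alpha(E_1).$$
Thus $\phi(V)\le\rho+\alpha(E_1)$ on every closed fibre, which proves the theorem. $\square$

## 5. Vanishing and sharpness

This section is not used in the proof. Arapura's vanishing theorem [A1, Corollary 8.6] states that, for a vector bundle $V$ on a smooth projective variety $X$ in characteristic zero,
$$H^q(X,\Omega_X^j\otimes V)=0\qquad\text{for } j+q>\dim X+\phi(V).\tag{5}$$
Combining it with the theorem gives the following.

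**Corollary.** *Under the hypotheses of the theorem, $H^q(X,\Omega^j_X\otimes E_1\otimes\cdots\otimes E_m)=0$ whenever*
$$j+q>\dim X+\sum_i(r_i-1)+\min_i\alpha(E_i).$$

The bound in the theorem is attained for all ranks $r_i\ge2$ and every value $a\ge0$ of the minimum. Take
$$X=\mathbb P^{r_1}\times\cdots\times\mathbb P^{r_m}\times\mathbb P^a.$$
Let $\Theta_i$ and $L_i$ be the pullbacks of the tangent bundle and of $\mathcal O(1)$ from the $i$-th factor. Put
$$E_1=\Theta_1\otimes L_2\otimes\cdots\otimes L_m,\qquad E_i=\Theta_i\otimes L_i^{-1}\quad(2\le i\le m).$$
These bundles are globally generated, hence arithmetically nef. The bundle $E_1$ is pulled back from an ample bundle on the first $m$ factors, so $\alpha(E_1)\le a$ by the Leray spectral sequence.

Their tensor product is $V=\Theta_1\otimes\cdots\otimes\Theta_m$. By Serre duality, $H^{r-1}(\mathbb P^r,\omega\otimes T_{\mathbb P^r})\cong H^1(\mathbb P^r,\Omega^1)^\vee\ne0$. The Künneth formula therefore gives $H^{\rho+a}(X,\omega_X\otimes V)\neq0$, where $\rho=\sum(r_i-1)$. By (5), $\phi(V)\ge\rho+a$. Hence $\min_i\alpha(E_i)=a$ and equality holds in the theorem.
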